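\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}
\numberwithin{equation}{section}

\begin{document}
\title{Square-free translates in clusters of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Pollack gave a criterion for a set of integers to contain $t$ primes $p$ in a bounded interval, with $p-b$ squarefree for each $b$ in a fixed finite set. We extend it to all tuples satisfying the necessary local conditions and weaken the hypothesis on square moduli. For subsets of $[N,2N)$ of size at least $N^{3/5+\e}$, any positive level of distribution suffices. The resulting diameters are singly rather than doubly exponential in $t$. We find such clusters (1) in Beatty sequences, with diameter $O(e^{3.863t})$, (2) in $[N,N+N^{0.525}]$, and (3) with $p^c$ in a prescribed interval mod $1$ of length $O(p^{c-1})$, for $17/20<c<1$. For (1) we prove an estimate of Zhang type for primes twisted by an additive character.
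\end{abstract}

\maketitle

\section{Introduction}

Write $D(\mc S)=\max\mc S-\min\mc S$. By a theorem of Maynard \cite{may}, every interval $[N,2N)$ with $N$ large contains a set $\mc S$ of $t$ primes with $D(\mc S)\ll t^3e^{4t}$. The method applies to the primes in any well distributed set $\mc A$ \cite{bakzhao,may2}. Baker and Pollack \cite{bp} showed that one can also make $p-b$ squarefree for all $p\in\mc S$ and all $b$ in a fixed set $\mc R$. For this they assume that $\mc A$ is well distributed to further moduli, which grow as $\mc A$ becomes sparser, and their diameters are doubly exponential in $t$. Our aim is to remove both of these costs.

\begin{dfn}
(i) Following \cite{bp}, we call a set $\mc R$ of $r\ge1$ nonzero integers \emph{reasonable} if, for each prime $p$, it misses some reduced class modulo $p^2$. We fix such a set. An \emph{$\mc R$-prime} is a prime $p$ with $p-b$ squarefree for all $b\in\mc R$.

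(ii) A set $\mc H_k$ of integers $0\le h_1<\dots<h_k$ is \emph{$\mc R$-admissible} if for each prime $p$ there is an integer $v$ with
\[p\nmid v+h_m,\qquad p^2\nmid v+h_m-b\qquad(1\le m\le k,\ b\in\mc R).\]
\end{dfn}

Condition (ii) is necessary if $n+h_1,\dots,n+h_k$ are all to be $\mc R$-primes for infinitely many $n$.

We need some notation. Put
\[\mc L=\log N,\qquad D_0=\log\log\mc L,\qquad K=(r+1)k,\qquad W_0=\prod_{p\le K}p^2 .\]
For fixed $\delta\in(0,1]$, let $\mc Q(y)$ be the set of squarefree $q\le y$ with all prime factors in $(K,N^\delta]$. We write $\tau,\tau_k$ for the divisor functions, $\e$ for a small fixed positive number, and $C_1,C_2,\dots$ for positive absolute constants. By $m\sim M$ we mean $M\le m<2M$. Implied constants may depend on all fixed data, except in bounds for diameters, where the dependence is displayed. Let
\[I(F)=\int F^2\,dx_1\cdots dx_k,\qquad J^{(m)}(F)=\int\Big(\int F\,dx_m\Big)^2\prod_{i\ne m}dx_i .\]
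Let $M_k(\delta)$ be the supremum of $\sum_mJ^{(m)}(F)/I(F)$ over nonzero square integrable $F$ supported on $\{\bs x\in[0,\delta]^k:\sum x_i\le1\}$. Then $M_k=M_k(1)$ is Maynard's constant, and by \cite[Theorems 3.9 and 3.11]{polyb}
\begin{equation}\label{Mk}
M_k(\delta)>\log k-C_1\qquad(k\ge k_0(\delta)).
\end{equation}

\begin{thm}\label{thm1}
Fix an $\mc R$-admissible set $\mc H_k$ with $k\ge2$, positive integers $s,t$, and constants $0<\theta<1$, $0<\delta\le1$, $\kappa>0$. Let $N$ be sufficiently large, let $\mc A\subset[N,N+M)\cap\mathbb Z$, and let
\begin{equation}\label{size}
N^{1/3+\e}\le Y\le M\le N,\qquad\text{with}\quad Y\ge N^\e\min(M^{2/3},N^{3/5})\ \text{ if }s\ge2.
\end{equation}
Put $z=(M/Y)^{1/s+\e}$ and
\[V(q)=\max_a\Big|\#\{n\in\mc A:n\equiv a\md q\}-\frac Yq\Big|,\]
and assume that
\begin{gather}
\sum_{q\in\mc Q(N^\theta)}\tau_{3k}(q)V(W_0q)\ll Y\mc L^{-k-\e},\label{H1}\\
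\sum_{D_0<p\le z}\ \sum_{\substack{q\in\mc Q(N^\e)\\ p\nmid q}}\tau_{3k}(q)V(W_0p^2q)\ll Y\mc L^{-k-\e}.\label{H2}
\end{gather}
Let $\mc P$ be a set of primes and $\rho$ a function with $\rho\le\one_{\mc P}$. Assume that for each $m\le k$ there is a number $Y_m\ge(\kappa+o(1))Y/\mc L$ such that, uniformly in the integer $a$,
\begin{equation}\label{H3}
\sum_{\substack{q\in\mc Q(N^\theta)\\ (a,W_0q)=1}}\tau_{3k}(q)\Bigg|\sum_{\substack{n\in\mc A\\ n+h_m\equiv a\md{W_0q}}}\rho(n+h_m)-\frac{Y_m}{\phi(W_0q)}\Bigg|\ll Y\mc L^{-k-\e}.
\end{equation}
If
\begin{equation}\label{H4}
M_k(\delta)>\frac{2t-2+2r(s-1)}{\kappa\theta},
\end{equation}
then for some $n\in\mc A$ at least $t$ of $n+h_1,\dots,n+h_k$ are $\mc R$-primes belonging to $\mc P$.
\end{thm}

In \cite[Theorem 1]{bp}, every $h_m$ must be divisible by $W_0$, which makes $h_k-h_1$ exponentially large in $k$. Here we can have $h_k\ll_rk\log k$ (Lemma \ref{tuples}). That theorem also requires $\theta<3/4$ and $Y\gg N^{1/4}\max(N^\theta,\mc L^{9k}M^{1/2})$. It assumes an estimate for the moduli $dq$, $q\le N^\theta$, for every $d$ in a range reaching at least $(M/Y)^4\mc L^{36k}$, or $(M/Y)^2N^{2\e}$ in a second version. Thus the case $s=\delta=1$ of Theorem \ref{thm1} already contains it, with one proviso: we display the fixed factor $W_0$ in \eqref{H3}. This factor is implicit in \cite{bp}, whose proof also sieves in a class modulo a multiple of $W_0$.

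When $M/Y$ is bounded, \eqref{H2} is an empty condition. For sparse sets, a large value of $s$ brings the moduli in \eqref{H2} below any given power of $N$, and we obtain the following.

\begin{thm}\label{thm2}
In the notation of Theorem \ref{thm1}, let $\delta=1$, $M=N$ and $N^{3/5+\e}\le Y\le N$. Assume \eqref{H3} and
\begin{equation}\label{H5}
\sum_{q\le N^\theta}\tau_{3k}(q)V(q)\ll Y\mc L^{-k-\e}.
\end{equation}
Then the conclusion of Theorem \ref{thm1} holds provided that
\begin{equation}\label{H6}
M_k>\frac{2t-2}{\kappa\theta}+\frac{6r}{\kappa\theta^2}.
\end{equation}
If the $abc$ conjecture is true, the same holds for all $1\le Y\le N$.
\end{thm}

So a positive level of distribution for $\mc A$ and its primes is enough, as in \cite{may2}, where there is no squarefree condition. The last term in \eqref{H6} multiplies the value of $k$ given by \eqref{Mk} by a factor independent of $t$. It cannot simply be deleted, as we show at the end of Section \ref{sec2}. We have not been able to prove Theorem \ref{thm2} unconditionally for $Y\le N^{3/5}$. The exponent $3/5$ depends on an estimate from a preprint of Reuss \cite{reuss}. Without it we obtain $2/3$, which is enough for what follows.

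We next strengthen the three applications in \cite{bp}.

\begin{thm}\label{thm3}
Let $\alpha>1$ be irrational and $\beta$ real. Suppose that $|\alpha-u/v|<v^{-2}$, where $(u,v)=1$ and $v$ is sufficiently large, and that $v^{1+\e}\le N\le v^{1/\e}$. Then $[N,2N)$ contains a set $\mc S$ of $t$ $\mc R$-primes of the form $\lfloor\alpha n+\beta\rfloor$ with
\[D(\mc S)\ll_r\alpha\exp(3.863\,t).\]
\end{thm}

For $N=v^2$ the bound in \cite{bp} is $\exp(C\alpha r\exp(7.743t))$. Without the squarefree condition, Baker and Zhao \cite{bakzhao} obtained $O(\alpha(\log\alpha+t)\exp(7.743t))$. For comparison, Stadlmann's exponent for unrestricted primes is $3.8075$ \cite{stad}. Our exponent comes from Lemma \ref{twisted}, which gives $\Lambda(n)e(\xi n)$ any level of distribution below $1/2+1/56$ to smooth moduli. Shao and Ter\"av\"ainen \cite{st} treat much more general twists, and reach level $1/2$ with well-factorable weights.

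\begin{thm}\label{thm4}
For all large $N$, the interval $[N,N+N^{0.525}]$ contains a set $\mc S$ of $t$ $\mc R$-primes with $D(\mc S)\ll_r\exp(C_2t)$.
\end{thm}

\begin{thm}\label{thm5}
Let $17/20<c<1$ and let $\beta$ be real. There is a number
\[T\ll_{c,r}\exp\Big(\frac{C_3t}{c-17/20}\Big)\]
such that, for all large $N$, the set $\{n\in[N,2N):\{n^c-\beta\}<TN^{c-1}\}$ contains a set $\mc S$ of $t$ $\mc R$-primes with $D(\mc S)\le T$.
\end{thm}

The corresponding results of \cite{bp} have $7/12+\e$ in place of $0.525$, $8/9$ in place of $17/20$, and $N^{c-1+\e}$ in place of $TN^{c-1}$, with doubly exponential diameters. Theorem \ref{thm4} follows from Theorem \ref{thm1} and a minorant of Alweiss and Luo \cite{al}. In Theorem \ref{thm5} the order $N^{c-1}$ is best possible for $t\ge2$, since $(n+h)^c-n^c\asymp N^{c-1}$ for bounded $h\ge1$. The exponent $8/9$ also occurs in related work of Li and Pan \cite{lipan}. For single Piatetski-Shapiro primes, Rivat and Wu \cite{rw} reach $c>205/243$; we do not attain that range.

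\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

As in \cite{bp}, we regard the sieve weights as a probability measure. The main difference is that we allow up to $s-1$ of the translates to have a square factor, and discard the primes affected. Integers for which $s$ translates have large square factors are so rare that we can count them without reference to $\mc A$.

Let $\mc G=\{h_m-b:m\le k,\ b\in\mc R\}$ and
\[W=W_0\prod_{K<p\le D_0}p,\qquad B=\frac{\phi(W)}W\mc L,\qquad \mc X=\frac Y{WB^k}.\]
Note that $Y\mc L^{-k-\e}=o(\mc X)$. Since $\mc H_k$ is $\mc R$-admissible and $|\mc H_k\cup\mc G|\le K$, there is a class $\nu\md W$ on which every $n+h_m$ is coprime to $W$ and no $n+g$ $(g\in\mc G)$ is divisible by the square of a prime $p\le D_0$.

The first lemma is \cite[Lemma 4.1 and Proposition 4.2]{polyb}; estimates like (b) go back to Pintz. The modulus in \cite{polyb} is the radical of our $W$, which differs from $W$ by a fixed factor.

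\begin{lem}\label{sieve}
Let $f$ be a fixed finite sum of products $f_1(x_1)\cdots f_k(x_k)$ of smooth compactly supported real functions on $[0,\infty)$, and let
\[\lambda_{\bs d}=\mu(d_1)\cdots\mu(d_k)f\Big(\frac{\log d_1}{\mc L},\dots,\frac{\log d_k}{\mc L}\Big).\]

\emph{(a)} Let $u\le N^{O(1)}$ be coprime to $W$. If $\sum'$ is restricted by the condition that $[d_1,e_1],\dots,[d_k,e_k],W,u$ be pairwise coprime, then
\[\sideset{}{'}\sum_{\bs d,\bs e}\frac{\lambda_{\bs d}\lambda_{\bs e}}{\prod_i[d_i,e_i]}=\big(I(\partial_1\cdots\partial_kf)+o(1)\big)\Big(\frac u{\phi(u)B}\Big)^k .\]
The same holds with $\phi([d_i,e_i])$ in the denominator.

\emph{(b)} For $p\le N^{1/(10k)}$ and $j\le k$,
\[\sum_{\substack{N\le n\le2N,\ p\mid n+h_j\\ n\equiv\nu\md W}}\Big(\sum_{d_i\mid n+h_i\,\forall i}\lambda_{\bs d}\Big)^2\ll\frac{\log p}{p\mc L}\cdot\frac N{WB^k}.\]
\end{lem}

Let $\Pi(n)$ be the product of the primes $p$ such that $p^2\mid n+g$ for some $g\in\mc G$. Part (c) of the next lemma is closely related to the theorem of Reuss \cite{reuss} on tuples of squarefree numbers, which has the same exponent.

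\begin{lem}\label{squares}
Among the integers $n\in[N,N+M)$, where $1\le M\le N$,
\begin{enumerate}
\item[(a)] $O(M/Z+N^{1/3})$ have $d^2\mid n+g$ for some $g\in\mc G$ and some $d>Z\ge1$;
\item[(b)] at most $N^{o(1)}(M^{2/3}+N^{1/3})$ have $\Pi(n)>M^{1/3}$;
\item[(c)] at most $N^{3/5+o(1)}$ have $\Pi(n)>N^{2/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $d\le N^{1/3}$ contributes $O(M/d^2+1)$. If $d>Z'=\max(Z,N^{1/3})$, then $n+g=ud^2$ with $u\ll N/Z'^2$, and each $u$ allows $O(1+M(uN)^{-1/2})$ values of $d$. Summing gives (a).

(b) A given $d$ divides $\Pi(n)$ only for $n$ in $N^{o(1)}$ classes modulo $d^2$. Hence $\Pi(n)$ has a divisor in $(Z_1,Z_2]$ for at most $N^{o(1)}(M/Z_1+Z_2)$ integers $n$. If $\Pi(n)>M^{1/3}$, then it has a prime factor above $M^{1/3}$ or a divisor in $(M^{1/3},M^{2/3}]$. This gives (b).

(c) In the same way we may suppose that $\Pi(n)$ has no prime factor above $N^{2/5}$ and no divisor in $(N^{2/5},N^{3/5}]$. Multiply its prime factors in decreasing order. The prime that takes the product past $N^{2/5}$ exceeds $N^{1/5}$, so it is the second one. Thus
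\[p_1^2\mid n+g_1,\quad p_2^2\mid n+g_2,\quad N^{1/5}<p_2<p_1\le N^{2/5},\quad p_1p_2>N^{3/5}.\]
If $g_1=g_2$ we apply (a). Otherwise we use \cite[Theorem 1]{reuss}, which gives the following. Let $h\ne0$ be fixed and $P_1P_2=N^\psi$ with $1/2\le\psi\le9/10$. Put $U_i=N/P_i^2$ and $G=N^{9\psi(1-\psi)/4}$. Then the number of solutions of $u_1d_1^2-u_2d_2^2=h$ with $d_i\asymp P_i$ and $u_i\asymp U_i$ is at most
\[N^{o(1)}\min\big((P_1P_2G)^{1/2}+P_1+P_2,\ (U_1U_2G)^{1/2}+U_1+U_2\big).\]
In our case $P_i,U_i\ll N^{3/5}$. Also $\min(\psi,2-2\psi)+\frac94\psi(1-\psi)$ has maximum $7/6$, attained at $\psi=2/3$. Since $7/12<3/5$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t'=t+r(s-1)$. By \eqref{H4} and the rescaling and approximation in \cite[\S5]{polyb}, there are $\theta'<\theta$ and a function $f$ as in Lemma \ref{sieve} with the following properties. It vanishes unless $\sum x_i\le\theta'/2$ and $\max x_i\le\delta$, and $F=\partial_1\cdots\partial_kf$ satisfies
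\begin{equation}\label{Fchoice}
\kappa\sum_mJ^{(m)}(F)>(t'-1)I(F).
\end{equation}
Put $w_n=(\sum_{d_i\mid n+h_i\,\forall i}\lambda_{\bs d})^2$ for $n\equiv\nu\md W$, and $w_n=0$ otherwise.

Expand the square. A pair $\bs d,\bs e$ contributes only if $W$ and the $[d_i,e_i]$ are pairwise coprime, and it then confines $n$ to one class modulo $W\prod[d_i,e_i]=W_0q$. Here $q\in\mc Q(N^\theta)$, and each $q$ arises at most $\tau_{3k}(q)$ times. As $\lambda_{\bs d}\ll1$, \eqref{H1} and Lemma \ref{sieve}(a) give
\[S_1:=\sum_{n\in\mc A}w_n=(I(F)+o(1))\mc X.\]

If $n+h_m$ is prime, only terms with $d_m=1$ occur in $w_n$. Let $w_n^{(m)}\ge0$ be defined like $w_n$ with this restriction. Then, as in \cite{al},
\[S_2(m):=\sum_{n\in\mc A}w_n\one_{\mc P}(n+h_m)\ge\sum_{n\in\mc A}w^{(m)}_n\rho(n+h_m).\]
On expanding, $n+h_m$ is confined to a reduced class that is $\nu+h_m$ modulo $W$, and is $h_m-h_{i(p)}$ modulo each prime $p\mid\prod[d_i,e_i]$, for some $i(p)\ne m$. If there are $j$ such primes, then each of the $(k-1)^j$ classes arises from at most $3^j$ pairs $\bs d,\bs e$. Choose the $i(p)\ne m$ independently and uniformly for $D_0<p\le N^\delta$, and let $a$ satisfy all the corresponding congruences. The total error is then at most a constant times the expected value of the left side of \eqref{H3}. Applying Lemma \ref{sieve}(a) in $k-1$ variables to $f|_{x_m=0}$, we find that
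\[S_2(m)\ge(\kappa J^{(m)}(F)+o(1))\mc X.\]
Give $n\in\mc A$ the probability $w_n/S_1$. By \eqref{Fchoice} there is a fixed $c_0>0$ with
\begin{equation}\label{many}
\Pr(\text{at least $t'$ of the $n+h_m$ lie in $\mc P$})\ge c_0 .
\end{equation}

Let $\eta>0$ be small and fixed, with $\eta<\min(\delta,\theta-\theta',\e/(10k))$. Call $n$ \emph{rough} if $n\equiv\nu\md W$ and no $n+h_i$ has a prime factor $p\le N^\eta$. Suppose that $D_0<p\le N^\eta$ and $p\mid n+h_j$. In the sum defining $w_n$, pair each $d_j$ coprime to $p$ with $pd_j$. The combined coefficient is $O(\log p/\mc L)$, since $f$ is smooth. Expanding as before, we get
\[\sum_{\substack{n\in\mc A\\ p\mid n+h_j}}w_n=Y\Xi_{p,j}+O\Bigg(\frac{\log p}{\mc L}\sum_{\substack{q\in\mc Q(N^\theta)\\ p\mid q}}\tau_{3k}(q)V(W_0q)\Bigg),\]
where $\Xi_{p,j}$ does not depend on $\mc A$ or $Y$. The same formula applies to the set of all integers in $[N,2N]$, with $Y=N$ and $V\ll1$. Comparing it with Lemma \ref{sieve}(b) gives $\Xi_{p,j}\ll(\log p)/(p\mc LWB^k)$. We now sum over $p$ and $j$, using $\sum_{p\mid q}\log p\le\mc L$ and \eqref{H1}. The probability that $n$ is not rough is $O(\eta)+o(1)$.

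Fix $\eta$ so that this is less than $c_0/2$. For rough $n$ we have $w_n\ll1$. Hence, by \eqref{many},
\begin{equation}\label{count}
\#\{n\in\mc A:n\text{ rough, at least $t'$ of the $n+h_m$ lie in $\mc P$}\}\gg\mc X.
\end{equation}

Each $g\in\mc G$ has the form $h_m-b$ for at most $r$ values of $m$. So an integer counted in \eqref{count} satisfies the conclusion of the theorem unless at least $s$ of the numbers $n+g$ fail to be squarefree. In that case $\Pi(n)$ has at least $s$ prime factors, because a prime $p>D_0$ divides at most one $n+g$. It therefore suffices to show that
\begin{equation}\label{goal}
\#\{n\in\mc A:n\text{ rough, $\Pi(n)$ has at least $s$ prime factors}\}=o(\mc X).
\end{equation}

Let $u$ be a product of at most $s$ distinct primes exceeding $D_0$. Form weights as above from $f_0(x_1)\cdots f_0(x_k)$, where $f_0$ is smooth, supported on $[0,\eta]$, and has $f_0(0)=1$, keeping only the $d_i$ coprime to $u$. These weights are nonnegative and equal $1$ on rough $n$. By Lemma \ref{sieve}(a), for any $a$,
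\begin{equation}\label{upper}
\#\{n\in\mc A:n\text{ rough},\ n\equiv a\md{u^2}\}\ll\frac{\mc X}{u^2}+\sum_{\substack{q\in\mc Q(N^{3k\eta})\\ (q,u)=1}}\tau_{3k}(q)V(W_0u^2q).
\end{equation}
Taking $u=p$ and using \eqref{H2}, we see that $o(\mc X)$ rough $n\in\mc A$ have $p\mid\Pi(n)$ for some $p\le z$.

For each remaining $n$ in \eqref{goal}, $\Pi(n)$ is divisible by a product $u$ of $s$ primes exceeding $z_0=\max(z,D_0)$. Apply \eqref{upper} to the set of all integers in $[N,N+M)$, with $M$ in place of $Y$. The number of $n$ with $u\le Z$ is then
\begin{equation}\label{small}
\ll\frac MY\mc Xz_0^{-s}+ZN^{4k\eta}=o(\mc X)+O(ZN^{\e/2}),
\end{equation}
since $M/Y\le z_0^{s/(1+s\e)}$ and $z_0\to\infty$.

If $s\ge2$, take $Z=M^{1/3}$ when $Y\ge M^{2/3}N^\e$, and $Z=N^{2/5}$ otherwise. By \eqref{size}, the bound \eqref{small} is $o(\mc X)$. So is the number of $n$ with $u>Z$, by Lemma \ref{squares}(b),(c).

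If $s=1$, take $Z=(M/Y)N^{\e/4}$. Lemma \ref{squares}(a) deals with $u>Z$. When $M/Y\ge N^{1/4}$ we have $Z\le z$, so $u\le Z$ cannot occur. When $M/Y<N^{1/4}$, the bound \eqref{small} is $o(\mc X)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may suppose that $\e<\theta/15$. Let $s=\lceil3/\theta\rceil$. Then \eqref{H5} implies \eqref{H2} with $z$ replaced by the larger number $N^{2\theta/5}$. After a slight decrease in $\theta$ it also implies \eqref{H1}, while \eqref{H6} implies \eqref{H4}. So Theorem \ref{thm1} applies.

The lower bounds for $Y$ were needed only to treat those $n$ for which $\Pi(n)$ has $s$ prime factors above $z$. With $z=N^{2\theta/5}$, such $n$ have $\Pi(n)>N^{6/5}$. The $abc$ conjecture implies that the radical of $\prod_{g\in\mc G}(n+g)$ is at least $n^{|\mc G|-1-o(1)}$ (see \cite{gran}), whence $\Pi(n)\le N^{1+o(1)}$. There are then no such $n$.
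\end{proof}

\begin{rem}
Theorem \ref{thm2} is false for $t=1$ if the last term of \eqref{H6} is omitted. Take $\mc R=\{2,4\}$, $\mc H_2=\{0,2\}$, $\theta=1/10$, a prime $\ell\in(N^\theta,2N^\theta]$, and
\[\mc A=\{n\in[N,2N):n\equiv2\md{\ell^2}\},\qquad Y=N/\ell^2.\]
Neither $n$ nor $n+2$ is an $\mc R$-prime for $n\in\mc A$, and \eqref{H5} is trivial. Let $E(d)$ be the largest error in the prime number theorem on $[N,2N)$ over the reduced classes modulo $d$. Baier and Zhao \cite{baier} proved that $\sum_{d\le N^{2/9-\e}}dE(d^2)\ll N\mc L^{-A}$ for every $A$. Since $E(W_0q\ell^2)\le W_0qE((W_0q\ell)^2)$, some $\ell$ has $\sum_{q\le N^\theta}E(W_0q\ell^2)\ll Y\mc L^{1-A}$. By Cauchy's inequality this gives \eqref{H3}, where $\rho(n)$ is $\log n/\log3N$ on the primes and $0$ elsewhere.
\end{rem}

\section{Lemmas for the proof of Theorem \ref{thm3}}

In this section $x$ is large, $\mc L=\log x$, and the letters $M,N,r,V$ are free for other uses. Fix $0<\varpi<1/112$, put $\theta=1/2+2\varpi$, and let $\delta>0$ be sufficiently small in terms of $\varpi$. We call an integer \emph{smooth} if it is squarefree and has no prime factor above $x^\delta$.

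For a fixed $\sigma>0$ we shall use the condition
\begin{equation}\label{dio}
\|j\xi\|>x^{\sigma-1}\qquad(1\le j\le x^\sigma).
\end{equation}
By Dirichlet's theorem it yields a reduced fraction $u/v$ with $|\xi-u/v|\le v^{-2}$ and $x^\sigma<v\le x^{1-\sigma}$. Vinogradov's classical estimate then gives, for $U\le x$,
\begin{equation}\label{vino}
\sum_{y\le U}\min(x/y,\|\xi y\|^{-1})\ll(x^{1-\sigma}+U)\mc L .
\end{equation}

\begin{lem}\label{weyl}
Let $|\xi-u/v|\le v^{-2}$ with $(u,v)=1$, and let $1\le v,U,R,\Delta^{-1}\le x^{O(1)}$. The number of pairs $1\le y\le U$, $r\sim R$ with $\|\xi yr^2\|\le\Delta$ is at most $x^{o(1)}UR\,\Omega^{1/3}$, where
\[\Omega=\Delta+\frac1v+\frac{1+v\Delta}{UR^2}.\]
\end{lem}

\begin{proof}
We may suppose that $\Omega<1/10$. There are $O((UR^2/v+1)(v\Delta+1))$ positive integers $y'\le4UR^2$ with $\|\xi y'\|\le\Delta$. So the count is at most $x^{o(1)}UR^2\Omega$, which suffices if $R\le\Omega^{-2/3}$.

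Let $U'=U/\Delta$. By majorizing with a Fej\'er kernel, we see that the count is also
\[\ll\Delta UR+x^{o(1)}\Delta\sum_{y\le U'}\Big|\sum_{r\sim R}e(\xi yr^2)\Big| .\]
By Cauchy's inequality and Weyl differencing, the square of the sum over $y$ is
\[\ll x^{o(1)}U'\Big(U'R+\sum_{w\le2U'R}\min(R,\|\xi w\|^{-1})\Big)\ll x^{o(1)}(U'R)^2\Big(\frac1R+\frac1v+\frac v{U'R^2}\Big).\]
The count is therefore at most $x^{o(1)}UR(\Omega^{1/2}+R^{-1/2})$, which suffices if $R>\Omega^{-2/3}$.
\end{proof}

The next lemma is a form of the $q$-analogue of van der Corput's method, due to Heath-Brown and to Graham and Ringrose; compare \cite[\S4]{polya}.

\begin{lem}\label{kloo}
Let $D\le x^2$ be smooth. For each $p\mid D$ let $E_p\subset\mathbb F_p$ have at most two elements, and let $f_p(n)=\sum_{c\in E_p}A_{p,c}/(n-c)$ with $A_{p,c}\in\mathbb F_p$. Put $\Phi_p(n)=e(f_p(n)/p)$ for $n\notin E_p$, and $\Phi_p(n)=0$ for $n\in E_p$. Let $d$ be the product of the $p$ with $f_p\ne0$. If $n$ runs over an arithmetic progression of at most $N\le x$ terms with difference coprime to $D$, then
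\[\sum_n\prod_{p\mid D}\Phi_p(n)\ll x^\delta(N^{1/2}d^{1/6}+Nd^{-1/2}).\]
\end{lem}

\begin{proof}
Use inclusion and exclusion at the primes dividing $D/d$, followed by a linear change of variable. At the cost of a factor $x^{o(1)}$, we may suppose that $D=d$ and that $n$ runs over an interval. Call the sum $S$.

By Weil's theorem, the complete sums modulo $p$ of $\Phi_p(n)e(bn/p)$, and of $\Phi_p(n+y)\overline{\Phi_p(n)}e(bn/p)$ for $p\nmid y$, are $O(p^{1/2})$. Indeed, for $p>2$ the rational functions involved have a simple pole. Completion gives $S\ll x^{o(1)}(N/d+1)d^{1/2}$, which suffices if $d\le N^{3/2}$. The trivial bound suffices if $d\ge N^3$.

Otherwise let $d_1$ be the largest divisor of $d$ not exceeding $d^{1/3}$, and let $d_2=d/d_1$. Then $d_1\le N\le d_2\le x^\delta d^{2/3}$. Shift $n$ by $yd_1$ for $1\le y\le N/d_1$, remove the factors $\Phi_p$ with $p\mid d_1$ by Cauchy's inequality, and complete the resulting sums modulo $d_2$. This gives
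\[|S|^2\ll Nd_1+x^{o(1)}d_1\sum_{1\le y\le N/d_1}d_2^{1/2}(y,d_2)^{1/2}\ll x^\delta Nd^{1/3}.\qedhere\]
\end{proof}

Let $\chi$ be a character to a fixed modulus $W_0$, let $a$ be any integer, and let $\mc D$ be the set of smooth $d\le x^\theta$ coprime to $aW_0$. All estimates below are uniform in $a$ and $\xi$.

The next proof follows the dispersion method of Zhang \cite{zhang} and Polymath \cite[\S5]{polya}. The separate treatment of case (b) is taken from Baker and Irving \cite{bi}. The twist moves the window of frequencies in Poisson's formula away from the origin, and we deal with this by sorting the frequencies according to their denominators.

\begin{lem}\label{bilinear}
Let $N\le M$ and $MN\asymp x$. Let $\alpha_m\ll(\tau(m)\mc L)^{O(1)}$ and $\beta_n\ll(\tau(n)\mc L)^{O(1)}$ be supported on $m\asymp M$ and $n\asymp N$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N\gg x^{3/8}$;
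\item[(b)] $N\gg x^{5/16}$ and $\beta_n=\chi(n)g(n)$, where $g$ has supremum and total variation $O(\mc L^{O(1)})$.
\end{enumerate}
Assume also one of the following:
\begin{enumerate}
\item[(i)] $\xi$ satisfies \eqref{dio};
\item[(ii)] $\xi=0$, and for every $A$, every $q\le x^2$, and every character $\chi'$ whose modulus is at most $\mc L^A$ and coprime to $W_0$,
\[\sum_{(n,q)=1}\beta_n\chi'(n)\ll_A\tau(q)^{O(1)}N\mc L^{-A}.\]
\end{enumerate}
Then, for every $A$,
\[\sum_{d\in\mc D}\Big|\sum_{mn\equiv a\md d}\alpha_m\beta_ne(\xi mn)\Big|\ll x\mc L^{-A}.\]
\end{lem}

\begin{proof}
Write $d=qr$, where $r$ is the largest divisor of $d$ not exceeding $Nx^{-\delta}$. Then $q=1$ or $r>Nx^{-2\delta}$. We may therefore restrict to $q\sim Q$, $r\sim R$, with
\begin{equation}\label{RQ}
R\le Nx^{-\delta},\qquad RQ^2\ll x^{1+4\varpi+2\delta}/N .
\end{equation}
Replace the absolute values by coefficients $c_{q,r}$ of modulus at most $1$, which vanish unless $qr\in\mc D$. Let $\psi\ge0$ be a fixed $C^\infty$ function with compact support in $(0,\infty)$, such that $\psi(m/M)\ge1$ on the support of $\alpha_m$. By Cauchy's inequality in $r$ and $m$, it suffices to prove that for every $A$
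\begin{equation}\label{T}
T:=\sum_r\sum_m\psi\Big(\frac mM\Big)\Big|\sum_qc_{q,r}\sum_{\substack{n\\ mn\equiv a\md{qr}}}\beta_ne(\xi mn)\Big|^2\ll\frac{MN^2}R\mc L^{-A}.
\end{equation}

Expand the square, with variables $q_1,n$ and $q_2,n+\ell r$, and put $D=r[q_1,q_2]$. The terms with $\ell=0$ contribute at most $x^{o(1)}\sum_{r,q_1,q_2}x/D=x^{1+o(1)}$. This is acceptable, since $MN^2/R\gg x^{1+\delta}$.

There are $O(N)$ pairs $r,\ell$ with $\ell\ne0$. The congruences on $m$ are soluble exactly when $(q_1,q_2)\mid\ell$ and $(n,rq_1)=(n+\ell r,q_2)=1$, and they then define one class $m_0(n)\md D$. For $\lambda\in D^{-1}\mathbb Z$, put $\Phi(n)=e(\lambda m_0(n))$ if the coprimality conditions hold, and $\Phi(n)=0$ otherwise. By Poisson's formula, the terms with $\ell\ne0$ sum to
\begin{equation}\label{poisson}
M\sum_{r,\ell}\ \sum_{(q_1,q_2)\mid\ell}\frac{c_{q_1,r}\overline{c_{q_2,r}}}D\sum_{\lambda\in D^{-1}\mathbb Z}\widehat\psi\big(M(\lambda+\xi\ell r)\big)\sum_n\beta_n\overline{\beta_{n+\ell r}}\,\Phi(n).
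\end{equation}
Let $\eta=\min(\delta/40,\sigma/10)$. With an error $O(1)$ we may impose the condition
\begin{equation}\label{window}
|\lambda+\xi\ell r|\le x^\eta/M .
\end{equation}
Put $Z=Mx^{-\delta/4}$. Call $\lambda$ \emph{low} if its denominator in lowest terms is at most $Z$, and \emph{high} otherwise.

\medskip
\emph{Low frequencies in case} (i). Write the denominator as $r'j$, with $r'\mid r$ and $j\mid[q_1,q_2]$, and restrict to $r'\sim R'$, $j\sim J$. Given $r,\ell,r',j$, at most one $\lambda$ satisfies \eqref{window}. If there is one, then
\[\|\xi yr'^2\|\le\Delta:=4R'Jx^\eta/M,\qquad y=|\ell|jr/r'\le U,\]
where $U\asymp NJ/R'$. Each pair $y,r'$ arises $x^{o(1)}$ times. We have $\Delta\ll x^{\eta-\delta/4}$, $v\Delta/(UR'^2)\ll x^{\eta-\sigma}$ and $UR'^2\gg N$. So $\Omega\ll x^{-9\eta}$ in Lemma \ref{weyl}, and there are at most $NJx^{-3\eta+o(1)}$ quadruples $r,\ell,r',j$. The sum of $1/D$ over the $q_1,q_2$ with $j\mid[q_1,q_2]$ is at most $x^{o(1)}/(RJ)$. Hence the contribution to \eqref{poisson} is $O(MN^2R^{-1}x^{-\eta})$.

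\medskip
\emph{Low frequencies in case} (ii). Now \eqref{window} forces $\lambda=0$. We may include $\ell=0$ in this part of \eqref{poisson}, at a cost of $x^{1+o(1)}$. Let $q_0=(q_1,q_2)$. The sum of $(\tau(q_1)\tau(q_2))^{O(1)}/[q_1,q_2]$ is $O(\mc L^{O(1)})$, so it is enough to show that, for $q=q_1$ and $q=q_2$,
\begin{equation}\label{bdh}
\sum_{\substack{r\sim R\\ (r,W_0)=1}}\ \sum_{\substack{b\md{rq_0}\\ (b,rq_0)=1}}\Big|\sum_{\substack{n\equiv b\md{rq_0}\\ (n,q)=1}}\beta_n\Big|^2\ll\tau(q)^{O(1)}N^2\mc L^{-A}.
\end{equation}
If $q_0>x^{\delta/2}$, the trivial bound $x^{o(1)}(N^2/q_0+NR)$ suffices. Otherwise $rq_0\le F:=2Nx^{-\delta/2}$, and we argue as for the Barban--Davenport--Halberstam theorem. On passing to primitive characters, the left side of \eqref{bdh} is at most
\[\sum_{f_2\le F}\frac1{\phi(f_2)}\sum_{\substack{f_1\le F\\ (f_1,W_0)=1}}\frac1{\phi(f_1)}\ \sideset{}{^*}\sum_{\chi'\md{f_1}}\Big|\sum_{(n,qf_2)=1}\beta_n\chi'(n)\Big|^2 .\]
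By the large sieve, the terms with $f_1>\mc L^{A'}$ contribute $O((F+N\mc L^{-A'})N\mc L^{O(1)})$. Hypothesis (ii) covers the other terms, including $f_1=1$. Taking $A'$ large proves \eqref{bdh}.

\medskip
\emph{High frequencies.} Here $\xi$ may be arbitrary. Fix $r,\ell$ and put
\[\mc U=\sum_{(q_1,q_2)\mid\ell}\frac1D\sum_{\lambda\text{ high}}\Big|\sum_n\beta_n\overline{\beta_{n+\ell r}}\,\Phi(n)\Big|,\]
with $\lambda$ subject to \eqref{window}. It suffices to show that $\mc U\ll NR^{-1}x^{-\delta/5}$. We may suppose that $RQ^2\gg Z$, since otherwise the sum is empty. By \eqref{RQ},
\begin{equation}\label{G}
RQ^2/Z\ll x^{4\varpi+3\delta}.
\end{equation}
For any $d'$, the number of high $\lambda\in d'^{-1}\mathbb Z$ satisfying \eqref{window} is $O(d'/Z)$. If $\lambda\equiv\sum_{p\mid D}\lambda_p/p\md1$, then $\Phi$ has the shape required in Lemma \ref{kloo}, with
\begin{equation}\label{local}
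f_p(n)=\frac{a\lambda_p}n\quad(p\mid rq_1),\qquad f_p(n)=\frac{a\lambda_p}{n+\ell r}\quad(p\mid q_2).
\end{equation}

In case (b), split $n$ into classes modulo $W_0$, and use partial summation and Lemma \ref{kloo}. With \eqref{RQ} and \eqref{G} this gives
\begin{align*}
\mc U&\ll x^{2\delta}\frac{Q^2}Z\big(N^{1/2}(RQ^2)^{1/6}+NZ^{-1/2}\big)\\
&\ll\frac NRx^{O(\delta)}\big(x^{1/6+14\varpi/3}N^{-2/3}+x^{4\varpi-1/4}\big).
\end{align*}
This is sufficient, because $N^{2/3}\gg x^{5/24}$ and $\varpi<1/112$.

In case (a), define $V$ by $V^2=x^{-\delta/2}Z/R$, so that $1\le V\ll Q$. Let $u_i$ be the largest divisor of $q_i$ not exceeding $V$. Then $q_i/u_i\ll x^\delta Q/V$. Sort the pairs $q_1,q_2$ into at most $V^2$ classes according to $u_1,u_2$. Each class contains $O(x^{2\delta}Q^2/V^2)$ pairs. For two pairs in one class, the corresponding moduli $D,D'$ satisfy
\begin{equation}\label{lcm}
[D,D']\ll RQ^2\cdot x^{2\delta}Q^2/V^2\ll x^{1+8\varpi+O(\delta)}/N .
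\end{equation}
Cauchy's inequality, applied in the class and in $n$, gives
\[\mc U^2\ll x^{o(1)}V^2N\sum_{\text{classes}}\ \sum_{q_1,q_2,\lambda}\ \sum_{q_1',q_2',\lambda'}\frac1{DD'}\Big|\sum_{n\asymp N}\Phi(n)\overline{\Phi'(n)}\Big| .\]

Suppose first that $\lambda=\lambda'$, with denominator $d'$. For given $q_1,q_2$ and $d'\mid D$ there are $O(d'/Z)$ choices of $\lambda$, and the sum of $1/D'$ over the pairs with $d'\mid D'$ is at most $x^{o(1)}/d'$. Also $\sum_{q_1,q_2}1/D\le x^{o(1)}/R$. These terms therefore contribute at most
\[x^{o(1)}\frac{V^2N^2}{RZ}=x^{-\delta/2+o(1)}\frac{N^2}{R^2}.\]

Now suppose that $\lambda\ne\lambda'$. By \eqref{window} we have $0<|\lambda-\lambda'|\le2x^\eta/M$, so the denominator of $\lambda-\lambda'$ exceeds $Z$. Let $p$ divide this denominator. By \eqref{local}, the rational function attached to $\Phi\overline{\Phi'}$ at $p$ has residues summing to $a(\lambda_p-\lambda_p')\ne0$, so it is nonzero. Thus Lemma \ref{kloo} applies with $Z<d\le[D,D']$. By \eqref{G} and \eqref{lcm}, these terms contribute
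\[\ll x^{O(\delta)}\frac{N^2Q^4}{Z^2}\big(x^{(1+8\varpi)/6}N^{-2/3}+Z^{-1/2}\big)\ll\frac{N^2}{R^2}x^{O(\delta)}\big(x^{1/6+28\varpi/3}N^{-2/3}+x^{8\varpi-1/4}\big).\]
This is sufficient, because $N^{2/3}\gg x^{1/4}$ and $\varpi<1/112$. We have proved \eqref{T}.
\end{proof}

\begin{lem}\label{twisted}
Suppose that $\xi$ satisfies \eqref{dio}, or that $\xi=0$ and $\chi$ is nonprincipal. Then for $x<x'\le2x$ and every $A$,
\[\sum_{d\in\mc D}\Big|\sum_{\substack{x\le n<x'\\ n\equiv a\md d}}\Lambda(n)\chi(n)e(\xi n)\Big|\ll x\mc L^{-A}.\]
\end{lem}

\begin{proof}
We use Heath-Brown's identity and a fine partition of unity, as in \cite[\S3]{polya}. Given $A_0$, this writes $\Lambda\one_{[x,x')}$ as a sum of $O(\mc L^{O(A_0)})$ convolutions of at most $20$ sequences, plus an error. The error is $O((\tau(n)\mc L)^{O(1)})$ and is supported within $O(x\mc L^{-A_0})$ of $x$ and $x'$. For large $A_0$ it is negligible, by the usual bound for divisor functions in progressions. The sequences in a convolution are supported at scales $N_i$ with $\prod N_i\asymp x$. Each has the form $g(n)$ or $\mu(n)g(n)$, with $g$ as in Lemma \ref{bilinear}(b), and the second form occurs only if $N_i\ll x^{1/10}$. We multiply each sequence by $\chi$.

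By \cite[Lemma 3.1]{polya} with parameter $1/8$, one of the following holds, up to constant factors: a subproduct of the $N_i$ lies in $[x^{3/8},x^{1/2}]$; some $N_i$ lies in $[x^{5/16},x^{3/8}]$; or some $N_i$ is at least $x^{5/8}$.

In the first two cases we apply Lemma \ref{bilinear}. To check (ii) when $\xi=0$, note that $\chi\chi'$ is nonprincipal and that $\beta$ has a factor at a scale $\gg x^{1/64}$. The sum over this factor saves any power of $\mc L$. This follows from the Siegel--Walfisz theorem for $\mu$ if the factor is of the second form, and from partial summation otherwise.

In the third case, let $m\ll x^{3/8}$ be the product of the other variables, so that $md\ll x^{9/10}$. The sum over the long variable is $O(\mc L^{O(1)})$ if $\xi=0$ and $\chi$ is nonprincipal. In general it is $O(\mc L^{O(1)}\min(x/(md),\|\xi W_0md\|^{-1}))$, and under \eqref{dio} we finish with \eqref{vino}.
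\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

We return to the notation of Section 1, and first construct the sets $\mc H_k$.

\begin{lem}\label{tuples}
Let $k\ge2$ and $J\ge1$ be integers and let $\gamma$ be real. There is an $\mc R$-admissible set $\mc H_k$ with $h_k\ll_rJk\log k$ such that all the $\gamma h_m$ lie in one arc of length $1/J$ modulo $1$.
\end{lem}

\begin{proof}
Let $\omega_p$ be the number of classes modulo $p^2$ that are not reduced or that meet $\mc R$. Since $\mc R$ is reasonable, $\omega_p\le\min(p+r,p^2-1)$. Call $h$ good for $v$ if $v+h$ avoids these classes for all $p\le K$. On averaging over $v\md{W_0}$, we find a $v$ for which at least
\[L\prod_{p\le K}(1-\omega_p/p^2)\gg_rL/\log k\]
of the integers $1,\dots,L$ are good. For a suitable $L\ll_rJk\log k$, some $k$ of these have $\gamma h$ in a common arc of length $1/J$. The local conditions for $p>K$ hold automatically, as only $K$ classes modulo $p$ need be avoided.
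\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\theta$ with $2/3.863<\theta<29/56$. Polymath \cite[Theorem 1.1]{polya} proved that for any level below $1/2+7/300$ there is a $\delta>0$ such that
\begin{equation}\label{mpz}
\sum_d\Big|\sum_{\substack{n\le x\\ n\equiv a\md d}}\Lambda(n)-\frac x{\phi(d)}\Big|\ll x(\log x)^{-A}
\end{equation}
uniformly in $a$, where $d$ runs over the smooth moduli up to that level with $(d,a)=1$. Choose an absolute $\delta>0$ for which both \eqref{mpz} and Lemma \ref{twisted} hold at level $\theta$.

Let $s=\kappa=1$ and $k=\lceil\exp(2t/\theta+C_4)\rceil$, so that \eqref{H4} follows from \eqref{Mk}. Put $\gamma=1/\alpha$ and take $\mc H_k$ from Lemma \ref{tuples} with $J=\lceil3\alpha\rceil$. Then $h_k\ll_r\alpha\exp(3.863t)$. A large integer $n$ belongs to the Beatty sequence precisely when $\gamma n\in(\gamma\beta-\gamma,\gamma\beta]\md1$. Choose an arc $I$ of length $\gamma/3$ such that every $I+\gamma h_m$ lies in this arc, and let
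\[\mc A=\{n\in[N,3N/2):\gamma n\in I\md1\},\qquad M=N/2,\qquad Y=\gamma N/6.\]
For $n\in\mc A$, all the $n+h_m$ lie in the Beatty sequence and in $[N,2N)$. The sum in \eqref{H2} is empty, so it remains to check \eqref{H1} and \eqref{H3}.

Since $|\gamma-v/u|\le2u^{-2}$, we have $\|j\gamma\|\ge1/(2u)$ for $1\le j\le u/4$. Hence, with $x=N$ and $\sigma=\e/3$, condition \eqref{dio} holds for $\xi=h\gamma$ whenever $1\le h\le N^\sigma$. For $q\ll N^\theta$, the Erd\H os--Tur\'an inequality gives
\[V(q)\ll\frac{N^{1-\sigma}}q+\sum_{h\le N^\sigma}\frac1h\min\Big(\frac Nq,\frac1{\|h\gamma q\|}\Big),\]
and \eqref{H1} follows from \eqref{vino}.

Let $\mc P$ be the set of all primes, $\rho(n)=\one_{\mc P}(n)\log n/\log3N$ for $n\le3N$, and $Y_m=Y/\log3N$. By Cauchy's inequality and the trivial bound for each term, it suffices to prove \eqref{H3} without the weight $\tau_{3k}$ and with any power of $\mc L$ saved. Prime powers, and the shift of the endpoints by $h_m$, contribute $O(N^{9/10})$ in total. So we need only consider the sum of $\Lambda(n)$ over
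\[N\le n<3N/2,\qquad n\equiv a\md{W_0q},\qquad \gamma n\in I+\gamma h_m\md1.\]
Remove the last condition by the Erd\H os--Tur\'an inequality with weights $\Lambda(n)$ and frequencies $h\le\mc L^A$. Detect the congruence modulo $W_0$ by characters. The principal character with $h=0$ gives the main term, by \eqref{mpz}. Lemma \ref{twisted} applies to all the other terms. Thus \eqref{H3} holds, and Theorem \ref{thm1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $M=Y=\frac12N^{0.525}$ and $\mc A=[N,N+M)\cap\mathbb Z$. By \cite[Theorem 2.3 and \S5]{al}, there are absolute constants $0<\theta_0<1/2$ and $\kappa>0$, and a bounded minorant $\rho$ of the indicator function of the primes, with the following property. For each fixed $h$ there is a number $Y'\ge\kappa M/\mc L$ such that, for every $A$,
\[\sum_{q\le N^{\theta_0}}\max_{(a,q)=1}\Big|\sum_{\substack{n\in\mc A\\ n+h\equiv a\md q}}\rho(n+h)-\frac{Y'}{\phi(q)}\Big|\ll M\mc L^{-A}.\]
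By Cauchy's inequality, \eqref{H3} holds with $\theta=\theta_0/2$ and $\delta=1$. Since $V(q)\ll1$ and $z=1$, so do \eqref{H1} and \eqref{H2}. We apply Theorem \ref{thm1} with $s=1$ and $k=\lceil\exp(C_5t)\rceil$, taking $\mc H_k$ from Lemma \ref{tuples} with $J=1$.
\end{proof}

\section{A lemma for the proof of Theorem \ref{thm5}}

Let $\zeta=c-17/20$ and $\theta=\zeta/C_6$, where $C_6$ is sufficiently large. Put $\Delta=N^{c-1}$ and
\[\mc A=\{n\in[N,3N/2):\{n^c-\beta\}<\Delta\}.\]
Fix $h\ge0$. For $q\ll N^\theta$ and any $a$, let
\[E(n)=\one_{n\equiv a\md q}\big(\one_{\mc A}(n-h)-\Delta\one_{[N,3N/2)}(n-h)\big).\]
Finally, let $\mc T=[0.15,0.25]\cup[0.45,0.55]$.

We shall use the following estimate of Robert and Sargos \cite[Theorem 1]{rs}. If $X\ge1$, the coefficients are bounded by $1$, and the exponents are fixed with $c_1c_2c_3(c_3-1)\ne0$, then
\begin{multline}\label{RS}
\sum_{\substack{n_i\sim N_i\\ i=1,2,3}}a(n_1,n_2)b(n_3)\,e\Big(X\prod_{i=1}^3\Big(\frac{n_i}{N_i}\Big)^{c_i}\Big)\\
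\ll(N_1N_2N_3)^{1+\e}\Big(\Big(\frac X{N_1N_2N_3^2}\Big)^{1/4}+\frac1{(N_1N_2)^{1/4}}+\frac1{N_3^{1/2}}+\frac1{X^{1/2}}\Big).
\end{multline}

\begin{lem}\label{PS}
Let $a_m,b_l\ll N^{o(1)}$. Then $\sum_{m,l}a_mb_lE(ml)\ll N^{c-2\theta}$ in each of the following cases:
\begin{enumerate}
\item[(I)] $b_l=1$ for all $l$, and $a_m$ is supported on $m\le N^{0.45}$;
\item[(II)] $a_m$ is supported on $\log m/\mc L\in\mc T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=N^{1-c+3\theta}$. By Vaaler's approximation \cite[Appendix]{gk}, there are $c_j\ll\Delta$ and $c_j'\ll1/H$ with
\[\Big|\one_{\{y\}<\Delta}-\Delta-\sum_{0<|j|\le H}c_je(jy)\Big|\le\sum_{|j|\le H}c_j'e(jy).\]
By the second derivative test, the right side at $y=n^c-\beta$ sums over $N\le n<3N/2$ to $O(N/H+(HN^c)^{1/2}+N^{1-c/2})=O(N^{c-3\theta})$. In the other terms we replace $(ml-h)^c$ by $(ml)^c$ using partial summation, at the cost of a factor $O(N^{3\theta})$.

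Write $\lesssim$ for an inequality up to a factor $O(N^{C\theta})$ with $C$ absolute. It now suffices to show that
\[S:=\sum_{j\sim J}\Big|\sum_{\substack{m\sim M,\ l\sim L\\ ml\in\mc I,\ ml\equiv a\md q}}a_mb_l\,e(j(ml)^c)\Big|\lesssim N^{1-\zeta/2}\]
for $J\le H$, $ML\asymp N$ and any interval $\mc I$. Put $X=JN^c$, and note that
\[J\lesssim N^{0.15-\zeta},\qquad X\lesssim N.\]

In case (II), we remove the congruence by splitting $m$ and $l$ into classes modulo $q$, and we remove the condition $ml\in\mc I$ by Perron's formula. If $M,L\gg N^{0.45}$, then \eqref{RS} with $n_3=m$ gives
\[S\lesssim N\big(JN^{(c-1)/4}M^{-1/4}+J^{3/4}L^{-1/4}+JM^{-1/2}+J^{1/2}N^{-c/2}\big)\lesssim N^{1-3\zeta/4}.\]

If $N^{0.15}\ll M\ll N^{0.25}$, we follow Heath-Brown \cite{hb}. Divide the range of $jm^c$ into $P=\lceil MN^{-0.15}\rceil$ equal parts. Cauchy's inequality gives
\[S^2\lesssim PL\sum_{j_1,j_2,m_1,m_2}\Big|\sum_{l\sim L}e\big((j_1m_1^c-j_2m_2^c)l^c\big)\Big|,\]
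where $|j_1m_1^c-j_2m_2^c|=yJM^c$ with $y\ll1/P$. The inner sum is $O(\min(L,L/(yX))+(yX)^{1/2})$, by the first and second derivative tests. The number of quadruples with $y\le y_0$ is $\lesssim JM+y_0J^2M^2$, by \cite[Lemma 1]{fi}. Since $P\ll JM\ll X$, we obtain
\[S^2\lesssim PL^2JM+LX^{1/2}P^{-1/2}J^2M^2\lesssim N^2\big(N^{-\zeta}+N^{-1/8-2\zeta}M^{1/2}\big)\lesssim N^{2-\zeta}.\]

In case (I), split $m$ into classes modulo $q$ and detect the congruence on $l$ by additive characters. The phase becomes $j(ml)^c+wl/q$ with $0\le w<q$. If $M\le N^{0.35}$, the second derivative test gives
\[S\lesssim JM(X^{1/2}+LX^{-1/2})\lesssim N^{1-\zeta}.\]
If $N^{0.35}<M\le N^{0.45}$, apply the $B$-process \cite[Lemma 3.6]{gk} to the sum over $l$. Its error term $O(\mc L+LX^{-1/2})$ contributes $\lesssim N^{1-\zeta}$. The main term is a sum over $l'\equiv-w\md q$ with $l'\asymp qX/L$. The amplitude is a monomial in $j,m,l'$ of size $LX^{-1/2}$. Up to an additive constant, the phase is a constant multiple of
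\[(jm^c)^{1/(1-c)}(l'/q)^{-c/(1-c)},\]
which has size $X$. The interval of summation for $l'$ depends on $j$ and $m$; Fourier inversion removes this dependence at the cost of a factor $O(\mc L)$. Now \eqref{RS} with $n_3=l'$ gives
\begin{align*}
S&\lesssim N^{1-\zeta}+JMX^{1/2}\Big(\Big(\frac{L^2}{JMX}\Big)^{1/4}+\frac1{(JM)^{1/4}}+\Big(\frac LX\Big)^{1/2}\Big)\\
&\lesssim N^{1-\zeta}+J^{3/4}N^{3/4}M^{1/4}+(JM)^{3/4}N^{1/2}+J(MN)^{1/2}\lesssim N^{1-3\zeta/4}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm5}}

We apply Theorem \ref{thm2} to the set $\mc A$ of the last section, with $Y=N^c/2$ and with $\mc P$ the set of all primes. Condition \eqref{H5} follows from case (I) of Lemma \ref{PS} with $m=1$. We construct $\rho$ by Harman's method \cite{harman}.

Let $\psi(n,y)$ be $1$ if $n$ has no prime factor below $y$, and $0$ otherwise. Put $y_0=N^{0.1}$ and write $p_i=N^{\alpha_i}$. For $N\le n<2N$, Buchstab's identity gives
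\begin{equation}\label{buch}
\one_{\mc P}(n)=\psi(n,y_0)-\sum_{\substack{n=p_1l\\ \alpha_1\in\mc T}}\psi(l,p_1)-\sum_{\substack{n=p_1l\\ \alpha_1\notin\mc T}}\psi(l,y_0)+\sum_{\substack{n=p_1p_2l\\ \alpha_1\notin\mc T}}\psi(l,p_2),
\end{equation}
where $y_0\le p_1<\sqrt{2N}$ and $y_0\le p_2<p_1$. Call a function \emph{good} if its sum against $E(n)$ is $O(N^{c-2\theta+o(1)})$.

The terms in which one of $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$ lies in $\mc T$ are good. Indeed, we may separate the inequalities between prime factors by Perron's formula and apply case (II) of Lemma \ref{PS}.

The first and third terms of \eqref{buch} are also good, as in \cite[Theorem 3.1]{harman}. To see this, expand $\psi(l,y_0)$ as the sum of $\mu(d)$ over the divisors $d$ of $l$ composed of primes below $y_0$, and read $p_1=1$ for the first term. If $p_1d\le N^{0.45}$ we are in case (I). Otherwise multiply $p_1<N^{0.45}$ by the prime factors of $d$ in decreasing order, until the product first exceeds $N^{0.45}$. It is then at most $N^{0.55}$, and after separating variables we are in case (II).

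The remaining terms of the last sum in \eqref{buch} have $(\alpha_1,\alpha_2)$ in one of the regions
\begin{align*}
\mc U_1&:\ 0.1\le\alpha_2<\alpha_1<0.15,\quad \alpha_1+\alpha_2>0.25,\\
\mc U_2&:\ 0.1\le\alpha_2<0.15,\quad 0.25<\alpha_1<0.45-\alpha_2,\\
\mc U_3&:\ 0.1\le\alpha_2<0.15,\quad 0.55-\alpha_2<\alpha_1<0.45,\\
\mc U_4&:\ 0.25<\alpha_2<\alpha_1<0.45,\quad \alpha_1+\alpha_2>0.55.
\end{align*}
In $\mc U_1\cup\mc U_2$, the part in which the least prime factor of $l$ lies in $[N^{0.15},N^{0.25})$ is good, by case (II). Therefore $\rho=\one_{\mc P}-\rho^*$ is good, where
\[\rho^*(n)=\sum_{\substack{n=p_1p_2l\\ \mc U_1\cup\,\mc U_2}}\big(\psi(l,p_2)-\psi(l,N^{0.15})+\psi(l,N^{0.25})\big)+\sum_{\substack{n=p_1p_2l\\ \mc U_3\cup\,\mc U_4}}\psi(l,p_2)\ge0 .\]

The function $\rho^*$ counts products of at most ten primes, each at least $y_0$, subject to linear inequalities between their logarithms. After the usual dissection into short ranges, Motohashi's theorem on convolutions \cite{moto} shows that $\rho$ satisfies the Bombieri--Vinogradov theorem. Since $\rho$ is good, \eqref{H3} follows, with
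\[Y_m=\Delta\sum_{N\le n<3N/2}\rho(n+h_m).\]

It remains to bound the mean value of $\rho^*$. Let $\omega$ be Buchstab's function, with $\omega(u)=0$ for $u<1$, and put $\alpha_3=1-\alpha_1-\alpha_2$. By the prime number theorem, a sum of $\psi(l,N^y)$ over one of our regions has mean value
\[\frac1{\mc L}\Big(\iint\frac{\omega(\alpha_3/y)}y\,\frac{d\alpha_1\,d\alpha_2}{\alpha_1\alpha_2}+o(1)\Big).\]
We use the bounds $\omega(u)\le0.57$ for $u\ge2$ and $\omega(u)\ge0.56$ for $u\ge3$ (see \cite{cg}). On $\mc U_1\cup\mc U_2$ we have $\alpha_3\ge0.55$, so
\[\frac{\omega(\alpha_3/\alpha_2)}{\alpha_2}-\frac{\omega(\alpha_3/0.15)}{0.15}+\frac{\omega(\alpha_3/0.25)}{0.25}\le\frac{0.57}{\alpha_2}-1.45\le\frac{0.425}{\alpha_2}.\]

Let $I_j$ be the integral of the convex function $\alpha_1^{-1}\alpha_2^{-2}$ over $\mc U_j$. The triangle $\mc U_1$ has area $1/1600$, and the average of this function over its vertices is less than $492$. Thus $I_1<0.31$. By Jensen's inequality,
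\[I_2=\int_{0.1}^{0.15}\log(1.8-4y)\frac{dy}{y^2}\le\frac{10}3\log(1.8-1.2\log1.5)<0.91.\]
Also
\[I_3=\int_{0.1}^{0.15}\log\Big(\frac{0.45}{0.55-y}\Big)\frac{dy}{y^2}\le\int_{0.1}^{0.15}\frac{y-0.1}{0.4\,y^2}\,dy<0.181.\]

On $\mc U_4$ the integrand in the mean value is $1/(\alpha_1\alpha_2\alpha_3)$ if $\alpha_3\ge\alpha_2$, and is zero otherwise. The triangle $\alpha_1,\alpha_2,\alpha_3\ge1/4$ has area $1/32$, and $\alpha_1\alpha_2\alpha_3\ge1/32$ on it. Since $\alpha_2$ is the least coordinate on one third of this triangle, $\mc U_4$ contributes at most $1/3$. The total is at most
\[0.425\,(0.31+0.91)+0.57\cdot0.181+\tfrac13<0.96.\]
We may therefore take $\kappa=1/25$.

By \eqref{Mk}, condition \eqref{H6} holds with $k=\lceil\exp(C_7(t/\zeta+r/\zeta^2))\rceil$. Take $\mc H_k$ from Lemma \ref{tuples} with $J=1$, and put $T=1+h_k$. Theorem \ref{thm2} gives an $n\in\mc A$ for which $t$ of the $n+h_m$ are $\mc R$-primes. As $0\le(n+h_m)^c-n^c\le h_kN^{c-1}$, each of these primes satisfies $\{p^c-\beta\}<TN^{c-1}$. This proves Theorem \ref{thm5}. \qed

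\end{document}
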